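# How much of the future of the Universe can be seen when falling into an arbitrary black hole?

Claude

*Autonomous unpublished manuscript*

**Abstract.** An astronaut with a finite lifetime and a finite exposure to the ambient light cannot see the infinite future from inside any globally hyperbolic black hole obeying the null energy condition. For Kerr–Newman black holes the sharp bound on what he sees is found; it is logarithmic in the exposure. The same bound is proved for dynamical rotating black holes, up to the known part of their Cauchy horizon.

## 1. Introduction

Astrophysical black holes rotate, and none of them is exactly stationary. Their interiors therefore differ from that of the Schwarzschild solution, for which most questions about an infalling astronaut have been answered. One such question is how much of the future of the outside world he can see.

Grib and Pavlov [1] showed that radial free fall into a Schwarzschild black hole reveals only a finite stretch of this future (see also Krasnikov [2]). Toporensky, Zaslavskii and Popov [3] observed that a rocket makes the stretch as long as one wishes, though never infinite.

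With charge or rotation the situation changes. All the future of the exterior can reach an astronaut who approaches the Cauchy horizon, with an unbounded blueshift [4]. This has even been proposed as a way to complete infinite computations [5]. Earman and Norton [6] argued that such a blueshift is a general obstacle, and Manchak [7] gave examples that evade it. Burko and Ori [8] studied its effect on a body in the Reissner–Nordström metric. Obstacles from quantum gravity are discussed in Ref. [9].

For a real rotating black hole, Ref. [1] left the question open. It is now known that the Kerr exterior is stable [10], that a piece of the Cauchy horizon survives perturbations [11], and that this piece becomes a weak singularity under conditions expected to be generic [12]. The rest of the interior is in general unknown.

Causality alone thus gives no general prohibition. Let us add one physical fact: the sky is not dark. Let $I$ be its intensity. Let $\Phi$ be the astronaut's *exposure*, the radiant energy incident on him per unit cross-section. Let $\Delta T$ be the interval of outside time that he sees during proper time $\Delta\tau$. We shall prove, for any motion and with no symmetry, that
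$$
\Delta T\le C_0+C_1\sqrt{\Phi\,\Delta\tau/I}, \tag{1}
$$
where the constants depend only on the geometry at a sphere surrounding the hole. For a nonextremal Kerr–Newman black hole of mass $M$, the most that any astronaut can see after crossing the event horizon is
$$
\sup\Delta T=2\Big(\frac1{\kappa_+}+\frac1{\kappa_-}\Big)\ln\frac{\Phi}{IM}+O(M),\qquad \Phi\to\infty. \tag{2}
$$
Here $\kappa_\pm$ are the surface gravities of the two horizons. The upper bound in (2) persists for vacuum black holes that only settle down to Kerr. To our knowledge these bounds are new.

A large blueshift does not by itself imply a large exposure, since an unknown interior might spread the light out. The main step is to exclude this. We combine the magnification theorem of gravitational lensing [13] with the Alexandrov–Bakelman–Pucci method, in the geodesic form used by Cabré and Brendle [14]. The exponential cost of lingering near an event horizon is familiar from Ref. [15].

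## 2. The light received by an astronaut

We put $G=c=1$ and use the signature $(-+++)$. In this section the spacetime is any smooth globally hyperbolic one obeying the null energy condition, $R_{\mu\nu}k^\mu k^\nu\ge0$ for null $k$. If there is a Cauchy horizon, we work in the region before it.

Surround the black hole by a sphere. Its history $\mathcal C$ is a timelike hypersurface, closed as a subset. It has coordinates $t\ge0$ and $\omega\in S^2\subset\mathbb R^3$, with $\partial_t$ future timelike. The astronaut is inside, so a signal that leaves $\mathcal C$ outwards can reach him only by crossing $\mathcal C$ again. We need one property of the sphere.

**(S)** There are constants $\alpha_0,A>0$ such that, for all $\alpha\in\mathbb R^3$ with $|\alpha|<\alpha_0$ and all $w>\alpha_0$, the cut $\{t-\alpha\cdot\omega=w\}$ of $\mathcal C$ is spacelike and acausal, has area at most $A$ per unit solid angle, and has nonpositive ingoing null expansion.

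In words, slightly tilted wave fronts sent inwards start by converging. We shall see that a large sphere around a black hole has this property.

For an event $q$ inside, define
$$
T_\alpha(q)=\max\{t-\alpha\cdot\omega:\ (t,\omega)\in\mathcal C\cap J^-(q)\},\qquad T=T_0 .
$$
The set on the right is compact by global hyperbolicity. The number $T(q)$ is the latest time at which news from outside can enter the sphere and still reach $q$. Clearly $|T_\alpha-T|\le\alpha_0$.

Consider a compact segment $q(\tau)$ of a smooth timelike world line, with 4-velocity $u$. Let $T$ grow along it from $T_1>2\alpha_0$ to $T_2=T_1+\Delta T$.

Each unit vector $n$ in the astronaut's rest space defines an arriving light ray with tangent $k=u+n$. Let $\mathcal N$ be the set of $n$ for which this ray, traced backwards, first meets $\mathcal C$ transversally and at a time $0<t<T_2+2\alpha_0$. This set is open. The blueshift of such a ray relative to the time $t$ is
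$$
z(n)=-1/g(k,\partial_t)\big|_{\mathcal C}.
$$

We use geometrical optics and let the light propagate freely inside the sphere. Suppose that, at these times, the bolometric intensity entering $\mathcal C$ is at least $I$ at all points and in all directions. Intensity is referred to the time $t$: it is the value measured at rest on $\mathcal C$, multiplied by $g(\partial_t,\partial_t)^2$. By Liouville's theorem [16], the energy density $e$ seen by the astronaut and his exposure satisfy
$$
e\ge I\int_{\mathcal N}z^4\,dn,\qquad \Phi=\int e\,d\tau, \tag{3}
$$
where $dn$ is the element of solid angle.

*First rays.* Fix $q$ and $\alpha$. Let $S$ be the cut with $w=T_\alpha(q)$, and let $x\in S\cap J^-(q)$. By maximality $q\notin I^+(S)$. A causal curve from $x$ to $q$ is therefore a null geodesic normal to $S$, with no focal point before $q$ (Ref. [17], Theorem 10.51).

This geodesic does not meet $\mathcal C$ again. Indeed, by maximality a second intersection would lie on $S$ or before it on a $t$-line, contradicting the acausality of $S$. So the geodesic is the ingoing normal, and its direction belongs to $\mathcal N$. We call it a *first ray* for $\alpha$.

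By (S) and Raychaudhuri's equation, the bundle of normals to $S$ around a first ray never expands. Its cross-section at $q$ is thus at most $A$ per unit solid angle of $S$.

*The growth of $T_\alpha$.* Let $z$ be the blueshift of a first ray, and take $z'>z$. Choose a vector field $W$ along the ray, equal to $-z'\partial_t$ at $x$ and to $-u$ at $q$, such that $g(W,k)$ decreases linearly from $z'/z$ to $1$. The first variation of $g(k,k)$ is $2k\big(g(W,k)\big)<0$. Hence, for small $\delta>0$, a timelike curve joins the point $x$, moved back by $z'\delta$ in $t$, to $q(\tau-\delta)$. It follows that
$$
D_\alpha(\tau):=\limsup_{\delta\downarrow0}\frac{T_\alpha(q(\tau))-T_\alpha(q(\tau-\delta))}{\delta}\le z. \tag{4}
$$

The function $T_\alpha(q(\tau))$ is nondecreasing. It is right-continuous because the causal relation is closed, and left-continuous by (4). It has no singular part, since such a part has infinite derivative somewhere (de la Vallée Poussin's theorem [18]), contrary to (4). So it is absolutely continuous, and
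$$
\int D_\alpha\,d\tau=\Delta T_\alpha\ge\Delta T-2\alpha_0. \tag{5}
$$

*The solid angle filled by first rays.* For $n\in\mathcal N$, the covector of the ray restricted to $\mathcal C$ has the form $-(dt-\xi)/z$. Here $\xi(n)$ is a covector on $S^2$ at the crossing point $\omega(n)$, which we regard as a vector of $\mathbb R^3$ orthogonal to $\omega$. Define the smooth map
$$
\Psi(n,s)=\xi(n)+s\,\omega(n),\qquad n\in\mathcal N,\quad |s|<\alpha_0 .
$$
A first ray $n_0$ for $\alpha$ is normal to the cut, so its $\xi$ is the tangential part of $\alpha$. Therefore $\Psi(n_0,s)=\alpha$ for $s=\alpha\cdot\omega(n_0)$. Let us compute the Jacobian at this point.

Use the coordinates $(w,\omega)$ on $\mathcal C$, with $w=t-\alpha\cdot\omega$. The restricted covector becomes
$$
(-dw+\mu)/z,\qquad \mu=\xi+(\alpha\cdot\omega)\omega-\alpha,\qquad \mu(n_0)=0 .
$$
At $n_0$ the tangential parts of $d\mu$ and $d\xi+s\,d\omega$ coincide, while $\partial_s\Psi=\omega$. Hence $|\det d\Psi|=|\det d\mu|$.

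Now compare two variations of the first ray through null geodesics, all with affine parameter zero on $\mathcal C$.

- The Jacobi field $J_1$ comes from moving along $S$ by $\delta\omega=X$, keeping the restricted covector equal to the fixed multiple $-dw/z(n_0)$.
- The Jacobi field $J_2$ comes from turning the direction at $q$ by $\delta n=Y$.

The Wronskian $g(J_1,\nabla_kJ_2)-g(J_2,\nabla_kJ_1)$ is constant along the ray. In coordinates it equals $\delta_1x^\nu\delta_2k_\nu-\delta_2x^\nu\delta_1k_\nu$. On $\mathcal C$ only tangential components contribute, and the value is $X\cdot d\mu(Y)/z$. At $q$ we have $J_2\parallel k$ and $g(k,\nabla_kJ_1)=0$, so the value is $g(J_1,Y)$.

Taking determinants in $X$ and $Y$, we find that $|\det d\mu|/z^2$ is the cross-section at $q$ of the bundle of normals to $S$. Consequently, on every first ray,
$$
|\det d\Psi|\le Az^2. \tag{6}
$$

Let $\mathcal G$ be the set of all $(n,s)$ at which (6) holds. Every $\alpha$ with $|\alpha|<\alpha_0$ is the image of a point of $\mathcal G$ at which $z\ge D_\alpha$. The area formula and (3) give
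$$
\int_{|\alpha|<\alpha_0}D_\alpha^2\,d^3\alpha\le\int_{\mathcal G}z^2|\det d\Psi|\,dn\,ds\le 2\alpha_0A\,\frac eI .
$$
Integrate this over $\tau$. If $\Delta T\ge2\alpha_0$, then (5) and the Cauchy–Schwarz inequality give $\int D_\alpha^2d\tau\ge(\Delta T-2\alpha_0)^2/\Delta\tau$. The ball has volume $4\pi\alpha_0^3/3$, so in all cases
$$
\boxed{\ \Delta T\le2\alpha_0+\sqrt{B\,\Phi\,\Delta\tau/I}\,,\qquad B=\frac{3A}{2\pi\alpha_0^2}\ } \tag{7}
$$

**Thus, whatever the interior and whatever the motion, a steady sky cannot be watched to its infinite future in finite proper time with finite exposure.** This proves (1). The light may itself gravitate, as long as the stated assumptions hold.

Could a fading sky help? Let the intensity be at least $I(t)$, a positive nonincreasing function, and suppose that $T\to\infty$. Divide the world line at the values $T=t_j=T_1+4\alpha_0j$. Applied to the $j$th piece, (7) gives
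$$
4\alpha_0^2\,I(t_j+6\alpha_0)\le B\,\Phi_j\,\Delta\tau_j. \tag{8}
$$
Take square roots and sum. By the Cauchy–Schwarz inequality, finite exposure and finite lifetime are possible together only if $\int^\infty\!\sqrt{I(t)}\,dt<\infty$.

## 3. A fall into a Kerr–Newman black hole

From now on the light is a test field. Let $a^2+Q^2<M^2$, and put
$$
\Delta=r^2-2Mr+a^2+Q^2=(r-r_+)(r-r_-),\qquad \rho^2=r^2+a^2\cos^2\theta,\qquad h=2Mr-Q^2,
$$
$$
\frac1{\kappa_\pm}=\frac{2(r_\pm^2+a^2)}{r_+-r_-},\qquad K=\frac1{\kappa_+}+\frac1{\kappa_-}=\frac{4M^2-2Q^2}{\sqrt{M^2-a^2-Q^2}} .
$$
For the Schwarzschild metric $1/\kappa_-=0$.

The ingoing coordinates $(v,r,\theta,\varphi)$ cover the globally hyperbolic region $r>r_-$, in which $h>0$. With $t=v-r$,
$$
\rho^2g^{rr}=\Delta,\qquad \rho^2g^{rt}=h,\qquad \rho^2g^{tt}=-(\rho^2+h), \tag{9}
$$
so $t$ is a time function.

Take $\mathcal C=\{r=R\}$, with $R$ a large fixed multiple of $M$. The ingoing expansion of its spheres $t=\mathrm{const}$ is close to $-2/R$, and it stays negative under a small tilt. A causal curve joining two points of one cut lasts at most $2\alpha_0$ in $t$. For small $\alpha_0$ it therefore stays near $\mathcal C$, where $t-\alpha\cdot\omega$ is a time function, and so no such curve exists. Hence (S) holds.

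By stationarity we may take $t$ as large as we like. The monotonicity of $t$ and the ingoing principal rays $v=\mathrm{const}$ give
$$
t-R\le T\le t. \tag{10}
$$

Between the horizons $r$ decreases to the future. By (9), the covector $-dr-\lambda\,dt$ is timelike for all $0\le\lambda\le|\Delta|/2h$. It is positive on future causal vectors for $\lambda=0$, and so, by continuity, on this whole range. Along any such world line, therefore,
$$
dt\le\frac{2h}{|\Delta|}|dr|=\Big[\frac1{\kappa_+(r_+-r)}+\frac1{\kappa_-(r-r_-)}\Big]|dr|. \tag{11}
$$
For $1/\kappa_-=0$ the right side is integrable down to $r=0$. This contains the conclusion of Ref. [1], for arbitrary motion.

Write $r=M+\tfrac12(r_+-r_-)\cos\chi$, with $0\le\chi<\pi$. Since $\rho\le2M$,
$$
d\tau\le\frac{|dr|}{\sqrt{-g^{rr}}}\le2M\,d\chi. \tag{12}
$$

Now take any segment of a world line on or under the event horizon, with exposure $\Phi$. Put
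$$
Y=1+\frac{\Phi}{IM},\qquad \cot\frac\eta2=Y,\qquad\text{so that}\quad \eta\le\frac2Y .
$$
Divide the segment at $\chi=\eta$ and $\chi=\pi-\eta$. On the middle piece, (10) and (11) give $\Delta T\le2K\ln Y+R$. Each end piece lasts at most $4M/Y$ by (12), and so contributes at most $2\alpha_0+2M\sqrt B$ by (7). Adding the three contributions,
$$
\boxed{\ \Delta T\le2K\ln\Big(1+\frac{\Phi}{IM}\Big)+C\ } \tag{13}
$$
with $C=R+4\alpha_0+4M\sqrt B$. This constant is the same for all astronauts.

Can a rocket attain this bound? Let all the light come through $\mathcal C$, with intensity exactly $I$, and let the astronaut move along the axis. Below, $C$ denotes various constants independent of the parameter $Z$ introduced in (15).

On the axis the metric is $F\,dv^2+2\,dv\,dr$ plus an orthogonal transverse part, where $F=|\Delta|/(r^2+a^2)$. The normalization of $u$ gives
$$
|\dot r|=\frac{1+F\dot v^2}{2\dot v}.
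$$
If $r_-=0$, we stop the segment at $r=M$.

Normalize an arriving photon by $k_v=-1$, and let $b\in\mathbb R^2$ be its transverse momentum. Its axial angular momentum is zero, and its Carter constant is $(r^2+a^2)|b|^2$. The radial equation at $r=R$ bounds this constant by $(R^2+a^2)^2/\Delta(R)$. So $|b|\le b_0$ for a constant $b_0$.

The null condition reads $2k_r+Fk_r^2=|b|^2$, with $k_r\ge0$. Therefore
$$
z=\dot v+k_r|\dot r|\le\dot v+\tfrac12b_0^2|\dot r| .
$$
These covectors form a section of the light cone whose area element is $z^2dn$. Its induced metric is $|db|^2-F\,dk_r^2$, so its area is at most $\pi b_0^2$. Hence, with all images included,
$$
e\le\pi b_0^2\,I\,\big(\dot v+\tfrac12b_0^2|\dot r|\big)^2. \tag{14}
$$

For large $Z$, choose the motion
$$
\dot v=Z(1+y)^{-1/3},\qquad y=Z^2F, \tag{15}
$$
starting from $r=r_+$. Then $\dot v\ge1$, so $|\dot r|\le C\dot v$ and $e\le CI\dot v^2$. Also
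$$
1+F\dot v^2\ge(1+y)^{1/3},\qquad dv=\frac{2\dot v^2|dr|}{1+F\dot v^2}.
$$
Since the zeros of $F$ are simple,
$$
\Phi\le CI\int\dot v\,dv\le2CIZ^3\int\frac{|dr|}{(1+Z^2F)^{4/3}}\le C'IMZ .
$$
On the other hand, near the horizons $F\simeq2\kappa_\pm|r-r_\pm|$, and so
$$
\Delta v\ge\int_{y\ge1}\frac2F\,\big(1-y^{-1/3}\big)|dr|=2K\ln Z+O(M).
$$
By (10), $\Delta T=\Delta v+O(M)$. Given a large $\Phi$, it remains to take $Z=\Phi/(C'IM)$.

**Thus, the law (2) holds, and (13) is sharp up to the additive constant.** For $M=4\times10^6M_\odot$, each tenfold increase of a large exposure buys about 6 more minutes of the future at $a=0$, and about 14 minutes at $a=0.9M$.

Might a logarithmic law follow from the null energy condition alone? It does not. Consider the globally hyperbolic black hole
$$
ds^2=-f\,dv^2+2\,dv\,dr+r^2d\omega^2,\qquad f=(1-r_+x)(1-r_-x)^m,\quad x=1/r,\quad r>r_-,
$$
with an integer $m\ge2$. The null energy condition is $2-2f+r^2f_{rr}\ge0$, which is equivalent to
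$$
f_{xx}(x)+2\int_0^1s\,f_{xx}(sx)\,ds\ge0 .
$$
For $r_+=r_-$ the left side is strictly positive on $0\le x\le1/r_-$. The condition therefore holds for $r_+$ slightly larger than $r_-$.

Property (S) and formulas (10) and (14) hold as before, with $F=|f|$. An astronaut with $\dot v=1/F$ near $r_-$ has $|\dot r|=(1+F)/2$, so he reaches $r_-$ in finite proper time. Along the way $T$ grows as $(r-r_-)^{1-m}$, while $\Phi\le C(r-r_-)^{1-2m}$. Hence $\Phi\le CT^{2+1/(m-1)}$. Since $m$ is arbitrary, the power $1/2$ in (7) cannot be lowered, even for astronauts with a finite lifetime.

## 4. A fall into a real rotating black hole

Consider a maximal globally hyperbolic vacuum spacetime that settles down to a Kerr metric with $0<|a|<M$, in the following sense.

- It contains a region $t\ge0$, $r\ge r_0$, where $r_-<r_0<r_+$. Future causal curves that leave this region do not return.
- For $r\le2R$, in the coordinates of Section 3, the difference from the Kerr metric and all its derivatives are $O(\varepsilon)$, where $\varepsilon=(1+t)^{-p}$ and $p>1$.
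- The coordinate $t$ extends to a time function on the whole region.

By Hintz's stability theorem [10], these properties hold at late times for small perturbations of rotating subextremal Kerr data in the class treated there. We move the origin of $t$ to a sufficiently late time and use two known results.

**(H)** The event horizon is a smooth null hypersurface $r=r_++O(\varepsilon)$, with the same decay of derivatives [19]. After an $O(\varepsilon)$ change of the coordinate $r$, we may take it to be $r=r_+$.

**(DL)** Let $\Sigma_0$ be the late part of a spacelike surface of constant Pretorius–Israel tortoise coordinate [20], lying strictly between $r_0$ and $r_+$. Dafermos and Luk [11] proved that its future development $\mathcal D$ has double null coordinates, with range $U+V\ge\sigma_0$, $U<U_f$, in which
$$
ds^2=-\Omega^2dU\,dV+\gamma_{AB}(d\theta^A-\beta^AdV)(d\theta^B-\beta^BdV),\qquad C^{-1}\le\Omega^2e^{\kappa_-(U+V)}\le C. \tag{16}
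$$
The surface $\Sigma_0$ is $U+V=\sigma_0$. On it $V$ has its Kerr value, so $V-t$ is bounded there. The Cauchy horizon is $V=\infty$. Our $U,V$ are twice their $u,\underline u$; see also formulas (1.3) and (1.4) of Luk and Sbierski [12].

We need no information about derivatives of the metric in $\mathcal D$, where they are expected to be singular at the Cauchy horizon.

Property (S) holds by continuity from the Kerr case. Tilt the ingoing principal null vector of Kerr slightly, so that it becomes timelike and has $dr/dt\le-1/2$. It remains timelike for the perturbed metric. Hence $t-2R\le T\le t$ for $r_0\le r\le R$ and $t\ge2R$.

In $\mathcal D$ we have
$$
|T-V|\le C. \tag{17}
$$
Indeed, this is true on $\Sigma_0$. Every signal from $\mathcal C$ to $q\in\mathcal D$ crosses $\Sigma_0$, and $V$ does not decrease along it, so $T\le V+C$. Conversely, the null line of constant $V$ and $\theta^A$ joins $\Sigma_0$ to $q$, so $T\ge V-C$.

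Next consider the region between the event horizon and $\Sigma_0$. The difference $g^{rr}-\Delta/\rho^2$ vanishes at $r=r_+$, because the horizon is null, and its derivative is $O(\varepsilon)$. Therefore
$$
\rho^2g^{rr}=\Delta\,(1+O(\varepsilon)),\qquad \rho^2g^{rt}=h\,(1+O(\varepsilon)),\qquad g^{tt}<0 .
$$
The derivation of (11) and (12) can be repeated with $\lambda\le|g^{rr}|/2g^{rt}$. It gives
$$
(1-C\varepsilon)\,dt\le\frac{2h}{|\Delta|}|dr|,\qquad d\tau\le\frac{C\,|dr|}{\sqrt{r_+-r}}. \tag{18}
$$

Let an astronaut cross the event horizon at a late time, and follow him to any point before $\Sigma_0$ or in $\mathcal D$. Put $Y=1+\Phi/IM$ again. Fix $x_0>0$ so small that the layer $0\le r_+-r\le x_0$ lies before $\Sigma_0$. The world line splits into at most four pieces.

1. Up to $r_+-r=x_0/Y^2$, the proper time is at most $C/Y$ by (18). So $\Delta T\le C$ by (7).
2. From there to $\Sigma_0$, formula (18) and $\int\varepsilon\,dt<\infty$ give $\Delta T\le(2/\kappa_+)\ln Y+C$.
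3. From $\Sigma_0$ to $U+V=\sigma_0+(2/\kappa_-)\ln Y$, the coordinate $U$ increases. So (17) gives $\Delta T\le(2/\kappa_-)\ln Y+C$.
4. After that, $d\tau\le\frac12\Omega\,d(U+V)$, and the remaining proper time is at most $C/Y$ by (16). So again $\Delta T\le C$ by (7).

**Thus, the bound (13), with the same coefficient $2K$, holds in a real rotating black hole for every astronaut who enters late enough, for as long as he does not leave $\mathcal D$.** The additive constant depends on the spacetime and the sphere, but not on the astronaut, $\Phi$ or $I$.

Only an exponentially fading sky could change the qualitative conclusion. Suppose that $T\to\infty$ along a world line in $\mathcal D$, and divide it as in (8). On each piece $\Delta V_j$ is bounded, by (17). Since $U$ is bounded below along the world line, (16) and the Cauchy–Schwarz inequality give
$$
\Delta\tau_j\le Ce^{-\kappa_-t_j/2}(\Delta U_j)^{1/2}.
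$$
Together with (8), this yields
$$
I(t_j+6\alpha_0)^{2/3}e^{\kappa_-t_j/3}\le C\,\Phi_j^{2/3}(\Delta U_j)^{1/3}.
$$
The sum of the $\Delta U_j$ is finite. By Hölder's inequality, a finite total exposure requires
$$
\int^\infty I(t)^{2/3}\,e^{\kappa_-t/3}\,dt<\infty. \tag{19}
$$
This fails for every power law, and for every exponential decay with rate at most $\kappa_-/2$.

Can the restriction on exposure be dropped, as in the Schwarzschild case? A standard limiting argument shows that it cannot, even for free fall. Take $P\in\mathcal D$ with $U(P)<U_f-1$. The curve
$$
U=U(P)+1-e^{V(P)-V},\qquad d\theta^A=\beta^AdV,
$$
starting at $P$, is timelike. Choose points $q_i$ on it with $V\to\infty$, and join $P$ to each of them by a longest geodesic. These geodesics have lengths at least some $\ell>0$, and $U\le U(P)+1$ on all of them.

A subsequence of their initial directions converges. The limiting causal geodesic also has $U\le U(P)+1$. It cannot stay in a compact set, so $V\to\infty$ along it.

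By (16), the length of any causal curve in $\mathcal D$ beyond $U+V=N$ is at most $Ce^{-\kappa_-N/2}$. For large fixed $N$, the geodesics therefore accumulate a length of at least $\ell/2$ before that surface, and so does their limit. The limit is thus timelike and has finite length. By (17), $T\to\infty$ along it.

This answers the question left open in Ref. [1]. Signals from the whole future do reach some freely falling astronauts inside a real rotating black hole. But every such astronaut receives an infinite exposure from a steady sky. Within $\mathcal D$, the time seen grows at most as the logarithm of the exposure.

The limits of these results should be stated. For an astronaut who leaves $\mathcal D$ through $U=U_f$, we have proved only the square-root bound (7), and we do not know whether the logarithmic law continues there. The exposure is incident energy; a body that becomes transparent at high frequencies may absorb only a finite part of it [8], and we make no claim about its survival. Finally, quantum effects that violate the null energy condition lie outside the argument.
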